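# Ringdown and algebraic tails in the mean-field relaxation of Bose polarons

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the relaxation law of an impurity moving in a three-dimensional Bose condensate, for the ion-atom and Gaussian interactions. Recent mean-field simulations fitted the impurity momentum to a damped oscillation and left the calculation of its frequency and damping rate open. We identify both with a complex zero of the frequency-dependent polaron mass. When the impurity is light compared with the gas in a healing volume, we calculate them and establish the damped oscillation in linear response, with an error bound uniform in time. The frequency is proportional to the interaction strength, and at strong coupling it persists in the nonlinear equation after a kick of any fixed velocity. For an ion, however, the final relaxation is not exponential. At arbitrary coupling, the linear response has a $t^{-4}$ tail whose nonzero amplitude is fixed by the effective mass and the number of atoms in the cloud. A Gaussian potential has no such tail. In the Bogoliubov limit we also obtain the tail of an ion injected at finite velocity.

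## I. Introduction

A particle that moves through a quantum fluid carries a deformation of the fluid with it. In steady motion the deformation is summarized by the effective mass of the polaron [1]. When the velocity changes, the cloud responds with a delay and emits sound, and a single mass no longer describes the motion.

Ultracold gases give direct access to this process [2], also for ions, which can be accelerated by electric fields [3]. Large deformations are described by a Gross-Pitaevskii equation in the frame of the impurity [4,5], and the effective mass in this theory is well understood [4,6,7]. Less is known about its dynamics. Oscillations of the impurity velocity were found numerically in one dimension [8]. In three dimensions, Wysocki, Cavazos Olivas, Tylutki and Jachymski [9] fitted them to a damped harmonic oscillator. They observed a frequency that is linear in the coupling and independent of the initial momentum, and much slower relaxation for an ion than for a Gaussian potential. They calculated neither the memory kernel nor the two oscillator parameters.

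The closest analytical results assume a weakly deformed gas. The memory kernel of a uniform condensate appears in treatments of quantum Brownian motion [10]. Subsonic motion is known to be asymptotically stable [11], and Fröhlich and Gang proved that the force on a weakly coupled particle with a rapidly decaying potential is $O(t^{-3})$ [12].

In this work we expand around the exact inhomogeneous polaron. Our main results are the late-time law (17), the oscillation law (19)–(20), the nonlinear estimate (24), and the tail after injection (26). We use complex scaling [13] and its relation to exponential decay [14]. We also borrow from gravitational physics the idea that wave tails originate in the low-frequency singularity created by a long-range potential [15].

Section II introduces the model and the dynamic mass. Section III presents the results with their derivations, and Sec. IV summarizes them and their limits.

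## II. The system

### A. Mean-field equations

An impurity of mass $m_I$ is immersed in a condensate of density $n_0$ with contact coupling $g>0$. As in Ref. [9], its interaction with the bosons is

$$V=-\frac{C_4}{(r^2+b^2)^2}\qquad\text{or}\qquad V=-V_0e^{-r^2/\sigma^2}.\tag{1}$$

We write $\alpha>0$ for the strength $C_4$ or $V_0$. The Fourier transforms are $\hat V=-\pi^2C_4e^{-bq}/b$ and $\hat V=-\pi^{3/2}\sigma^3V_0e^{-\sigma^2q^2/4}$.

Let $m_r$ be the impurity-boson reduced mass. We measure energy in $gn_0$, time in $\hbar/gn_0$, length in $\ell=\hbar/\sqrt{m_rgn_0}$, atom number in $n_0\ell^3$, and mass in $m_rn_0\ell^3$. The sound speed of the model, $c=\sqrt{gn_0/m_r}$, is then one. For motion along $x_1$ with velocity $v$, the equations of Ref. [9] read

$$i\partial_t\psi=(T+V+|\psi|^2-1)\psi+iv\,\partial_1\psi,\qquad M\dot v=\int|\psi|^2\partial_1V.\tag{2}$$

Here $T=-\nabla^2/2$ and $M=m_I/(m_rn_0\ell^3)$. In a dilute gas $n_0\ell^3\gg1$, so $M$ is naturally small. The conserved energy is $Mv^2/2+\mathcal E[\psi]$, with

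$$\mathcal E[\psi]=\frac12\int\left[|\nabla\psi|^2+(|\psi|^2-1+V)^2\right].$$

The constants $1$ and $(1+|V(0)|)^{1/2}$ are a subsolution and a supersolution of the static equation. Hence a smooth radial solution $\phi$ lies between them. Set $n=\phi^2$, $\chi=\phi-1$ and $h=\partial_1\phi$. Then

$$(T+2)\chi=-V-V\chi-3\chi^2-\chi^3.\tag{3}$$

The kernel of $(T+2)^{-1}$ is $e^{-2r}/2\pi r>0$, so $0\le\chi\le C(T+2)^{-1}|V|$. Inserting this bound into Eq. (3) gives, for the ion,

$$\chi=-V/2+O(r^{-6}),\qquad h=O(r^{-5}).\tag{4}$$

For the Gaussian, both $\chi$ and $h$ are $O(e^{-2r})$. Integration by parts gives the Lassoued-Mironescu identity [16],

$$\mathcal E[\psi]-\mathcal E[\phi]=\frac12\int n\,|\nabla(\psi/\phi)|^2+\frac12\int(|\psi|^2-n)^2,\tag{5}$$

so $\phi$ is the ground state.

We consider two protocols, both with $v(0)=v_0$. A *kick* starts from $\psi=\phi$. An *injection*, which was simulated in Ref. [9], starts from $\psi=1$.

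### B. Memory kernel and dynamic mass

Define

$$L_-=T+U_-,\qquad L_+=T+2+U_+,$$

with $U_-=V+n-1=O(r^{-6})$ and $U_+=V+3(n-1)=O(r^{-4})$. The static equation and its derivative give

$$\langle\phi S,L_-\phi S\rangle=\frac12\int n|\nabla S|^2,\qquad L_+h=-\phi\,\partial_1V.\tag{6}$$

In particular, $L_-\ge0$ and $L_+=L_-+2n\ge2$.

After a kick, write $\psi=\phi+\psi_1+i\psi_2$. To first order in $v_0$,

$$\dot\psi_1=L_-\psi_2+vh,\qquad\dot\psi_2=-L_+\psi_1,\qquad M\dot v=-2\langle L_+h,\psi_1\rangle.$$

Let $H=L_+^{1/2}L_-L_+^{1/2}\ge0$ and $\tilde h=L_+^{1/2}h$. Eliminating the field yields

$$M\dot v=-\int_0^tK(t-s)v(s)\,ds,\qquad K(t)=2\langle\tilde h,\cos(t\sqrt H)\,\tilde h\rangle.\tag{7}$$

The Laplace transform of $v$ is therefore $Mv_0/[s\,m(is)]$, where the dynamic mass is

$$m(z)=M+\mu(z),\qquad\mu(z)=2\langle L_+h,(L_-L_+-z^2)^{-1}h\rangle,\qquad\operatorname{Im}z>0.\tag{8}$$

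Equivalently, $\mu(z)=2\langle\tilde h,(H-z^2)^{-1}\tilde h\rangle$.

Regard $F(z)=z^2m(z)$ as a function of $z^2$. It preserves the upper half-plane, is negative on the negative axis, and grows there as $Mz^2$. Thus $-M/F=\int\nu(d\omega)/(\omega^2-z^2)$ for a probability measure $\nu$ on $[0,\infty)$, and

$$\frac{v(t)}{v_0}=\int\cos\omega t\;\nu(d\omega).\tag{9}$$

The weight at $\omega=0$ is $M/m(0)$. The density of $\nu$ is

$$\rho(\omega)=\frac{2M\operatorname{Im}\mu(\omega)}{\pi\omega|m(\omega)|^2}=\frac{iM}{\pi\omega}\left[\frac1{m(\omega)}-\frac1{m^\dagger(\omega)}\right],\tag{10}$$

where $m^\dagger(z)=\overline{m(\bar z)}$.

### C. Analytic continuation

We now show that, for some $\delta>0$, the function $\mu$ continues meromorphically to the sector $\Sigma=\{-\delta\le\arg z\le\pi/2\}$. We also determine its behavior at both ends of the sector.

*Dilation.* Under $\mathbf x\to e^\theta\mathbf x$, Eq. (3) becomes

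$$\chi_\theta=-(e^{-2\theta}T+2)^{-1}(V_\theta+V_\theta\chi_\theta+3\chi_\theta^2+\chi_\theta^3).$$

This equation is analytic in $(\theta,\chi_\theta)$ on the space of continuous functions bounded by $C(1+r)^{-4}$. Its linearization at $\theta=0$ is $1+(T+2)^{-1}U_+$. This operator is the identity plus a compact operator and is injective because $L_+\ge2$, so it is invertible. The implicit function theorem continues $\chi_\theta$ to small complex $\theta$. Iterating the equation gives analyticity in every Sobolev space.

Put $A_\theta=L_-^\theta L_+^\theta$ and $h_\theta=e^{-\theta}\partial_1\chi_\theta$. Then

$$\mu(z)=2e^{3\theta}\int(L_+^\theta h_\theta)\,(A_\theta-z^2)^{-1}h_\theta.$$

For real $\theta$ this is a change of variables. At large imaginary $z$ it extends to complex $\theta$ by analyticity.

Take $\theta=2i\delta$. The spectrum of $A^0_\theta=e^{-2\theta}T(e^{-2\theta}T+2)$ has arguments in $[-8\delta,-4\delta]$, so it avoids $z^2$ for $z\in\Sigma$. The difference $A_\theta-A_\theta^0$ is a second-order operator whose coefficients vanish at infinity, and is relatively compact. The analytic Fredholm theorem gives the continuation.

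*High frequencies.* In $\Sigma$ we have $\|(1+T)(A_\theta^0-z^2)^{-1}\|=O(|z|^{-1})$ at large $z$. A Neumann series then gives $\|(A_\theta-z^2)^{-1}\|=O(|z|^{-2})$. Since $h_\theta$ belongs to every Sobolev space, the resolvent can be expanded to any order:

$$\mu(z)\sim-\frac{K_0}{z^2}-\frac{K_2}{z^4}-\cdots,\qquad K_0=\int n\,\partial_1^2V,\qquad K_2=\int n\,|\nabla\partial_1V|^2.\tag{11}$$

The coefficients are $K_{2j}=2\langle\tilde h,H^j\tilde h\rangle$, and the displayed sum rules follow from Eq. (6). In particular $K_0>0$. All coefficients are real, so $m-m^\dagger$ decays faster than any power in $|\arg z|\le\delta$.

*Low frequencies.* Write $\mu=2\int hw_1$, where

$$L_-w_1-z^2w_2=h,\qquad L_+w_2=w_1.$$

With $U=\operatorname{diag}(U_-,U_+)$ and $f=(h,0)-Uw$, these equations become

$$w=G_zf,\qquad G_z=\frac1{(T-k^2/2)(T+2+k^2/2)}\begin{pmatrix}T+2&z^2\\1&T\end{pmatrix}.\tag{12}$$

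Here $z^2=k^2+k^4/4$ and $k\simeq z$. By partial fractions, each entry of $G_z$ is a combination of the kernels $e^{ikr}/r$ and $e^{-\sqrt{4+k^2}\,r}/r$, with coefficients analytic in $k^2$.

Since $U$ is bounded and integrable, $G_zU$ is compact on bounded continuous functions. It is norm continuous for small $k$ with $\operatorname{Im}k\ge0$.

The operator $1+G_0U$ is injective. Indeed, a null vector satisfies $\nabla\cdot[n\nabla(w_1/\phi)]=0$ with $w_1\to0$ at infinity, so $w_1=0$ by the maximum principle. Then $L_+w_2=0$ forces $w_2=0$. Hence $1+G_zU$ has a bounded inverse near $z=0$.

After decreasing $\delta$, the same holds for the dilated equation by continuity, because $\operatorname{Im}(ke^\theta)>0$ for small $z\in\Sigma$. Therefore $\mu(z)$ has a finite limit $\mu(0)\ge0$ as $z\to0$ in $\Sigma$. As $m$ has nonzero limits at zero and at infinity, it has finitely many zeros in any smaller sector.

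## III. Results

### A. Ground state

In slow steady motion $\psi_2=-vL_-^{-1}h$, and the total momentum is $Mv-2\langle h,\psi_2\rangle=m(0)v$. The effective mass is thus $m^\star=m(0)$. Equation (6) turns the known backflow formula [4,6] into

$$m^\star-M=\sup_S\int\left[-2(n-1)\partial_1S-n|\nabla S|^2\right]\le\int\frac{(n-1)^2}{n}.$$

The inequality follows by maximizing the integrand pointwise. With the cloud size $\Delta N=\int(n-1)$, we obtain

$$D\equiv\Delta N-(m^\star-M)\ge\int\left(1-\frac1n\right)>0.\tag{13}$$

The added mass is always smaller than the mass of the cloud. The difference $D$ is the dipole strength of the backflow [4], and we next show that it controls the emission of sound.

### B. Late-time relaxation

*Emission amplitude.* Take a small real $z=\omega$. The source $f$ has $p$-wave symmetry, so on the sphere $q=k$ we can define $\mathcal A$ by

$$\hat f_1+\tfrac12k^2\hat f_2=iq_1\mathcal A(k).$$

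Because $U$ is real, $\operatorname{Im}\mu=2\operatorname{Im}\int(\bar f_1w_1+\omega^2\bar f_2w_2)$. We insert Eq. (12) and write $\omega_q=q\sqrt{1+q^2/4}$. Only the pole contributes:

$$\operatorname{Im}\mu=2\pi\int\frac{d^3q}{(2\pi)^3}\left(2+\frac{q^2}2\right)q_1^2|\mathcal A|^2\,\delta(\omega_q^2-\omega^2)=\frac{k^3(k^2+4)}{6\pi(k^2+2)}|\mathcal A(k)|^2.\tag{14}$$

Let $w^0,f^0$ be the solution at $z=0$. Equation (12) gives $w^0=O(r^{-1})$, so $f^0=O(r^{-5})$. Also $\int f^0=0$ by parity. Subtracting the equations at $z$ and at zero gives

$$(1+G_zU)(w-w^0)=(G_z-G_0)f^0.$$

The only term on the right that is not manifestly $O(k^2)$ is a convolution with $(e^{ikr}-1)/r$. The gradient of this function is bounded by $|k|^2/2$. Since $\int f^0=0$ and $\int r|f^0|<\infty$, this term is also $O(k^2)$. Therefore $w=w^0+O(k^2)$ uniformly in space, and

$$m(z)=m^\star+O(z^2),\qquad\operatorname{Im}z\ge0.\tag{15}$$

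On the sphere $q=k$, parity now gives $k^2\hat f_2=O(k^3)$. Since $U_-w_1^0=O(r^{-7})$, it also gives

$$\widehat{U_-w_1}=-iq_1\int x_1U_-w_1^0+O(k^3).$$

To evaluate this integral, we pair the identity $L_-(x_1\chi)=-h-x_1U_-$ with $w_1^0$ and use $L_-w_1^0=h$. The result is

$$\int x_1U_-w_1^0=-\frac{\mu(0)}2+\frac12\int\chi^2.$$

Finally, $\hat h=iq_1\hat\chi$, and Eq. (4) gives $\hat\chi=\int\chi-\pi^2C_4k/2+O(k^2)$. Adding these terms and using $\Delta N=\int(2\chi+\chi^2)$, we find

$$2\mathcal A(k)=D-\pi^2C_4k+O(k^2).$$

The linear term is absent for the Gaussian. It is analogous to the anomalous term in the effective range expansion of a polarization potential [17]. Equations (10), (14) and (15) yield

$$\rho(\omega)=\frac{M}{6\pi^2m^{\star2}}\left(D^2\omega^2-2\pi^2C_4D\,\omega^3\right)+O(\omega^4).\tag{16}$$

*Exceptional masses.* An undamped mode requires both $\operatorname{Im}\mu(\omega)=0$ and $M=-\mu(\omega)$. Since $D>0$, the zeros of $\operatorname{Im}\mu$ on the positive axis are isolated and stay away from the origin. Since $\mu\to0$ at infinity, the corresponding masses form a countable, possibly empty set that can accumulate only at $M=0$.

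**Late-time law.** *For either potential, at any strength and for any nonexceptional $M$, the linear response to a kick tends to $v_\infty=Mv_0/m^\star$. For the Gaussian the convergence is exponential. For the ion, for every $\epsilon>0$,*

$$\frac{v(t)}{v_\infty}=1-\frac{2C_4D}{m^\star t^4}+O(t^{-5+\epsilon}).\tag{17}$$

By Eq. (13), the coefficient never vanishes. In physical units the law reads

$$\frac{v(t)-v_\infty}{v_\infty}\simeq-2\,\frac{m_I+m_r\Delta N-m^\star}{m^\star}\,\frac{C_4}{gn_0(ct)^4}.\tag{18}$$

The last factor is the polarization potential at the position of the outgoing sound pulse, which continues to act on the ion.

To prove Eq. (17), let $e(z)$ be the remainder in Eq. (16), continued by means of Eq. (10). Near zero it is $O(|z|^4)$ on the real axis and $O(|z|^{-1})$ for $-\delta\le\arg z\le0$. The function

$$\ln|e(z)|-\left(4+\frac{5\arg z}{\delta}\right)\ln|z|$$

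is subharmonic in a small truncated sector. It is bounded above on the boundary and grows at most logarithmically at zero. By the Phragmén-Lindelöf principle it is bounded above. Hence $e(z)=O(|z|^{4-\epsilon})$ on rays sufficiently close to the real axis.

Now rotate $\operatorname{Re}\int_0^\infty\rho\,e^{-i\omega t}d\omega$ to such a ray. The finitely many poles crossed give exponentially decaying terms, and $e(z)$ gives $O(t^{-5+\epsilon})$. Along the ray,

$$\int z^2e^{-izt}dz=\frac{2i}{t^3},\qquad\int z^3e^{-izt}dz=\frac6{t^4}.$$

Taking the real part proves Eq. (17). Differentiating under the integral also gives $\dot v=O(t^{-5})$.

For the Gaussian, $U$ and $h$ are $O(e^{-2r})$. On continuous functions bounded by $Ce^{r/2}$, the operator $G_zU$ is then compact and analytic in a full disc around $z=0$. The operator $1+G_0U$ remains injective, because its null vectors are bounded. Thus $m$ is analytic at zero.

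Since $m$ is real on the imaginary axis, $m^\dagger(z)=m(-z)$ near zero. It follows that $\rho$ extends to an even function, analytic in a strip around the real axis and rapidly decaying there. Shifting the contour proves that $v-v_\infty$ and $\dot v$ decay exponentially.

### C. Frequency and damping of the oscillations

Reference [9] motivates the oscillator equation by keeping the first three moments of the memory kernel. By Eq. (15), the Laplace transform of the exact kernel is $s\mu(0)+O(s^3)$. Its zeroth and second moments therefore vanish, and that truncation only renormalizes the mass. The oscillation comes instead from a zero of $m(z)$ at finite frequency.

**Oscillation law.** *Fix either potential, at any strength, and let $M\to0$. Then $m$ has a simple zero $z_*=\omega_*-i\lambda$ near $\omega_0=\sqrt{K_0/M}$, and the linear response to a kick satisfies*

$$\sup_{t\ge0}\left|\frac{v(t)}{v_0}-e^{-\lambda t}\cos\omega_*t\right|=O(M),\tag{19}$$

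$$\omega_*^2=\frac{K_0}M+\frac{K_2}{K_0}+O(M),\qquad\lambda=\frac{\omega_*\operatorname{Im}\mu(\omega_*)}{2M}\,[1+O(M)].\tag{20}$$

*The rate $\lambda$ vanishes faster than any power of $M$.*

By Eq. (11), the frequency is determined by the static density profile alone. The final velocity and the tail are contained in the $O(M)$ term of Eq. (19).

To prove the law, consider the disc $|z-\omega_0|\le\delta\omega_0/2$. There, Eq. (11) and Cauchy's estimate give

$$F=Mz^2-K_0-K_2z^{-2}+O(z^{-4}),\qquad F'=2Mz\,[1+O(M)].$$

On the boundary, $|Mz^2-K_0|$ is bounded below independently of $M$. Rouché's theorem gives exactly one zero $z_*$, and $\lambda\ge0$ because $F$ has no zeros in the upper half-plane. Solving $F(z_*)=0$ gives the expansion of $\omega_*^2$ and the preliminary bound $\lambda=O(M^{3/2})$.

Integrating $F'$ from $z_*$ to $\omega_*$ gives

$$F(\omega_*)=2iM\omega_*\lambda\,[1+O(M)].$$

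The imaginary part of this identity is the formula for $\lambda$. Its error is relative, however small $\lambda$ is. The rapid decay of $m-m^\dagger$ gives the last assertion.

It remains to prove Eq. (19). Expanding $-M/F$ at infinity shows that $\omega^2$ has mean $\omega_0^2$ and variance $K_2/M$ under $\nu$. By Chebyshev's inequality, the weight outside the real diameter of the disc is $O(M)$.

On the diameter, $\rho=(iMz/\pi)(1/F-1/F^\dagger)$. We deform the diameter to the lower semicircle, where $\rho$ is smaller than any power of $M$ and $|e^{-izt}|\le1$. The pole contributes $Ze^{-iz_*t}$, with

$$Z=\frac{2Mz_*}{F'(z_*)}=1+O(M).$$

If $\lambda=0$, the two poles of $\rho$ cancel and $\nu$ has an atom of the same weight $Z$. This proves Eq. (19) in both cases.

*Closed forms.* The Bogoliubov limit [12] is defined by $V\to\varepsilon V$, $M\to\varepsilon^2M$ and $\psi=1+\varepsilon\beta$, with $\varepsilon\to0$. The density deformation is then small, but $m^\star/M$ is arbitrary. The motion depends on the coupling only through $\alpha^2/M$.

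All the preceding arguments apply with $U=0$, $\chi=-(T+2)^{-1}V$ and $D=\Delta N=-\hat V(0)$. Equation (14) now holds at all frequencies, with $\mathcal A=-2\hat V/(k^2+4)$. This never vanishes, so there are no exceptional masses. For $\alpha^2/M\to\infty$, Eq. (20) becomes

$$\omega_*^2\simeq\frac2{3\pi^2M}\int_0^\infty\frac{q^4\hat V(q)^2}{q^2+4}\,dq,\tag{21}$$

$$\lambda_{\rm ion}\simeq\frac{\pi^3C_4^2}{6Mb^2}\,\frac{k^4e^{-2bk}}{(k^2+2)\sqrt{k^2+4}},\tag{22}$$

$$\lambda_{\rm G}\simeq\frac{\pi^2V_0^2\sigma^6}{6M}\,\frac{k^4e^{-\sigma^2k^2/2}}{(k^2+2)\sqrt{k^2+4}}.\tag{23}$$

Here $k^2=2(\sqrt{1+\omega_*^2}-1)$, and the relative errors are $O(M/\alpha^2)$.

The frequency is proportional to $\alpha$, consistent with the linear trend in Ref. [9]. For large $\omega_*$, the damping obeys $\ln\lambda_{\rm ion}\sim-2b\sqrt{2\omega_*}$ and $\ln\lambda_{\rm G}\sim-\sigma^2\omega_*$.

The two exponential factors cross at $k=4b/\sigma^2$. For the values $b=1.5$ and $\sigma=0.4$ of Ref. [9], this is $37.5$ inverse healing lengths. Below the crossing the ionic factor is the smaller one. This suggests that the long-lived ionic oscillations in that work reflect the large core radius $b$. At equal and sufficiently high frequency, the Gaussian impurity is less damped.

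### D. Kicks of arbitrary velocity

The frequency $\omega_0$ does not rely on linear response. *For a kick with any $v_0\ne0$, the solution of the nonlinear equations (2) satisfies*

$$\left|\frac{v(t)}{v_0}-\cos\omega_0t\right|\le\eta\,\omega_0t,\tag{24}$$

*where*

$$\eta=\frac{\sqrt M}{K_0}\left[\left(K_2+\sqrt M|v_0|\,\|\nabla\partial_1V\|_4^2\right)^{1/2}+|v_0|\,\|\partial_1^2V\|_2\right].$$

To see this, differentiate the force in Eq. (2) and use the continuity equation with current $\mathbf j=\operatorname{Im}\bar\psi\nabla\psi$. This gives

$$M\ddot v+K_0v=\int\mathbf j\cdot\nabla\partial_1V-v\int(|\psi|^2-n)\,\partial_1^2V.$$

Energy conservation and Eq. (5) bound each of $\sqrt M|v|$, $\|\phi\nabla(\psi/\phi)\|_2$ and $\||\psi|^2-n\|_2$ by $\sqrt M|v_0|$. We also have $|\mathbf j|\le|\psi|\,\phi|\nabla(\psi/\phi)|$. By the Cauchy-Schwarz inequality, the right-hand side is at most $\eta K_0|v_0|$ in magnitude. Since $\dot v(0)=0$, the solution formula for a driven oscillator gives Eq. (24).

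At fixed potential and $v_0$, we have $\eta=O(\sqrt M)$ as $M\to0$.

For deep potentials at fixed $M$, compare $\mathcal E[\phi]$ with $\mathcal E[\sqrt{1-V}]$. This gives

$$\|n-1+V\|_2^2\le\int\frac{|\nabla V|^2}{4|V|}=O(\alpha).$$

Hence $K_0=\int(n-1)\partial_1^2V=\|\partial_1V\|_2^2+O(\alpha^{3/2})$. The bound $n\le1+|V(0)|$ gives $K_2=O(\alpha^3)$. Therefore $\eta=O(\alpha^{-1/2})$ at any fixed $M$ and $v_0$, and

$$\omega_0^{\rm ion}\simeq\frac{\pi C_4}{\sqrt{8Mb^7}},\qquad\omega_0^{\rm G}\simeq\left(\frac\pi2\right)^{3/4}V_0\sqrt{\frac\sigma M},\tag{25}$$

with relative errors $O(\alpha^{-1/2})$.

In both limits the impurity performs a diverging number of oscillations whose leading frequency is independent of its initial momentum, even for a supersonic kick.

### E. Injection into a homogeneous gas

We finally treat the protocol of Ref. [9] in the Bogoliubov limit, retaining the full nonlinear dependence on the trajectory.

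**Tail after injection.** *At any coupling $\alpha^2/M$ there is $v_1>0$ such that, for $|v_0|<v_1$, the velocity has a subsonic limit $v_\infty$. For the Gaussian the convergence is exponential. For the ion,*

$$v(t)-v_\infty=-\frac{12\,C_4\Delta N}{m_\parallel(v_\infty)}\,\frac{v_\infty(1+\frac35v_\infty^2)}{(1-v_\infty^2)^5}\,\frac1{t^4}+o(t^{-4}),\tag{26}$$

*where the longitudinal mass is*

$$m_\parallel(v)=M+\int\frac{d^3q}{(2\pi)^3}\,q_1^2q^2\hat V^2\,\frac{\omega_q^2+3q_1^2v^2}{(\omega_q^2-q_1^2v^2)^3}.$$

At low velocity, the relative amplitude is six times that of Eq. (17).

*Retarded force.* Let $X(t)$ be the impurity position. In the laboratory frame the density perturbation obeys $(\partial_t^2+\omega_q^2)\delta\hat n=-q^2\hat Ve^{-iq_1X}$, with zero initial data. The acceleration $a=\dot v$ therefore satisfies

$$Ma(t)=-\int_0^t\Gamma_R\big(X(t)-X(t-\tau),\tau\big)\,d\tau,\tag{27}$$

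$$\Gamma(R,\tau)=-\int\frac{d^3q}{(2\pi)^3}\,q^2\hat V^2e^{iq_1R}\,\frac{\sin\omega_q\tau}{\omega_q}.$$

Subscripts $R$ denote derivatives. The function $\Gamma$ is even in $R$, all its derivatives are bounded, and $\Gamma_{RR}(0,\tau)=-\dot K(\tau)$. Angular integration gives

$$\Gamma=-\frac1{4\pi^2}\operatorname{Im}\int_{-1}^1du\int_0^\infty dq\,\frac{q^4\hat V^2}{\omega_q}\,e^{i\omega_q\tau+iqRu}.$$

We need this function for $|R|\le\tau/2$.

For the ion, rotate the contour to $\arg q=\pi/8$, where $\operatorname{Im}\omega_q\ge\operatorname{Im}q$. On this ray,

$$\frac{q^4\hat V^2}{\omega_q}e^{i\omega_q\tau}=\Delta N^2q^3(1-2bq)e^{iq\tau}+O\!\left[(|q|^5+\tau|q|^6)e^{-\tau\operatorname{Im}q}\right].$$

The $q^3$ term has a real integral and drops out. Using $\int q^4e^{iqx}dq=24i/x^5$ and $b\Delta N=\pi^2C_4$, we obtain

$$\Gamma=24\,C_4\Delta N\,\frac{\tau(\tau^2+R^2)}{(\tau^2-R^2)^4}+O(\tau^{-6}).\tag{28}$$

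Each $R$ derivative improves the remainder by one power of $\tau$.

For the Gaussian, parity extends the $q$ integral to the whole real line. We shift it to a small positive $\operatorname{Im}q$, where $\operatorname{Im}\omega_q\ge\frac34\operatorname{Im}q$, and obtain exponential decay. In both cases, for $j\le4$,

$$|\partial_R^j\Gamma|\le C\,W(\tau)(1+\tau)^{-j},\qquad W(\tau)=\frac{e^{-\gamma\tau}}{(1+\tau)^5}.\tag{29}$$

Here $\gamma=0$ for the ion, and $\gamma>0$ is small for the Gaussian. The time convolution satisfies $W*W\le CW$.

*Subtracting uniform motion.* For $|v|<1$ there is no drag: $\int_0^\infty\Gamma_R(v\tau,\tau)d\tau=0$. Indeed, the time integral produces $(\omega_q^2-q_1^2v^2)^{-1}$ and leaves an integrand odd in $q_1$.

As in Ref. [12], we subtract uniform motion at the instantaneous velocity. We use

$$X(t)-X(t-\tau)-v(t)\tau=-\int_0^\tau(\tau-u)\,a(t-u)\,du.$$

Equation (27) then becomes

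$$Ma(t)+\int_0^tN(t,u)\,a(t-u)\,du=\int_t^\infty\Gamma_R(v(t)\tau,\tau)\,d\tau.\tag{30}$$

Here $N(t,u)=-\int_u^t(\tau-u)\overline\Gamma_{RR}\,d\tau$. The bar denotes the average over $R$ between $v(t)\tau$ and $X(t)-X(t-\tau)$.

Define also

$$N_v(u)=-\int_u^\infty(\tau-u)\,\Gamma_{RR}(v\tau,\tau)\,d\tau.$$

Carrying out the time integrals gives $M+\int_0^\infty N_v=m_\parallel(v)$.

At zero velocity, $N_0(u)=\int_0^uK$, so the operator $M+N_0*$ has Laplace symbol $m(is)$. Its inverse is $M^{-1}+\dot{\mathcal R}*$, where $\mathcal R=v/(Mv_0)$ is the linear response to a kick. Section III B gives $|\dot{\mathcal R}|\le CW$. Using this exact inverse removes the need for weak coupling.

*Global bound.* Suppose that $|v|\le\kappa\le1/2$ on $[0,t]$, and put $Y(t)=|v_0|+\int_0^t|a|$. Equation (29) and the evenness of $\Gamma$ imply

$$|N(t,u)-N_0(u)|\le C\kappa^2W(u)+CW(t).$$

The right-hand side of Eq. (30) is at most $CW(t)Y(t)$ in magnitude. Applying the inverse of $M+N_0*$ gives

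$$|a|\le C\kappa^2\,W*|a|+C\,[WY+W*(WY)].\tag{31}$$

Choose $\kappa$ small and integrate in time. The first term is absorbed, leaving $Y\le|v_0|+C\int_0^tWY$. Gronwall's inequality gives $Y\le C|v_0|$. For small $v_0$, the assumption $|v|\le\kappa$ therefore holds at all times. Dividing Eq. (31) by $W$ and taking the supremum over finite intervals gives $|a|\le C|v_0|W$. This proves convergence and the statement for the Gaussian.

*Amplitude.* For the ion, multiply Eq. (30) by $t^5$ and set $y=t^5a$, which is bounded. For $u>t/2$ we have $|N(t,u)|\le C(t-u)^2t^{-7}$, so this region contributes $O(t^{-2})$. On $u<t/2$, the kernel $[t/(t-u)]^5N(t,u)$ tends to $N_{v_\infty}(u)$ in $L^1$ by dominated convergence. Evaluating the right-hand side with Eq. (28), we find

$$My+N_{v_\infty}*y\longrightarrow48\,C_4\Delta N\,\frac{v_\infty(1+\frac35v_\infty^2)}{(1-v_\infty^2)^5}.$$

Since $\|N_{v_\infty}-N_0\|_1=O(v_\infty^2)$, the inverse of the operator on the left is $M^{-1}$ plus convolution with an integrable kernel. Hence $y$ tends to the displayed constant divided by $m_\parallel(v_\infty)$. Integrating $a$ from $t$ to infinity proves Eq. (26).

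*Relation to the kick.* To first order in $v_0$, with $X(0)=0$, Eq. (27) reads $M\dot v=-K*v+K(t)X(t)$. Its solution obeys

$$v=Mv_0\mathcal R+\mathcal R*(KX).$$

An injection is thus a kick followed by a decaying force pulse. The pulse changes the amplitude and phase with which the resonance is excited, while $\omega_*$ and $\lambda$ remain those of Sec. III C.

## IV. Conclusions

We have calculated the frequency and damping rate of the momentum oscillations of a three-dimensional Bose polaron. The frequency follows from sum rules of the static density. It is proportional to the interaction strength for both shallow and deep potentials, with different slopes. The damping is due to the emission of $p$-wave excitations, and in the Bogoliubov limit it is exponentially suppressed by the finite core size.

The range of the interaction determines the form of the final decay. A Gaussian impurity relaxes exponentially, whereas an ion approaches its final velocity as $t^{-4}$. Equation (18) relates this tail to $m^\star$ and $\Delta N$ without adjustable parameters.

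All statements concern the mean-field model in an infinite gas, so a finite system can test the tails only before reflected sound returns. Equations (17) and (19) allow arbitrary deformation but are of first order in the kick. Equation (24) is fully nonlinear but covers a finite number of periods. Equation (26) is nonlinear in the velocity and describes late times, but assumes a weakly deformed gas. We have not determined the late-time law when both the deformation and the momentum are large, where interactions among the emitted phonons may generate further tails.
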